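\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Two}{\mathsf{Two}}
\newcommand{\Duel}{\mathsf{Duel}}
\newcommand{\Dict}{\mathsf{Dict}}
\newcommand{\lk}{\lesssim_k}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tp}{top}

\title{Directed Poincar\'e Inequalities and\\
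a KKL Theorem for Election Manipulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a voting rule for $n$ voters that is far from every dictatorship and
from every rule with only two possible winners. For three alternatives,
Friedgut, Kalai, Keller and Nisan proved that some voter gains from a random
misreport with probability $\Omega(1/n)$, and asked whether this bound can be
improved. We show that the optimal bound is $\Theta(\log n/n)$. This holds for
every number $k\ge3$ of alternatives, with a constant that depends polynomially
on $1/k$ and on the distance. We also prove a junta theorem: if the voters'
probabilities of gaining sum to at most $K$, where $K\ge1$, then up to a small
error a committee of $2^{O(K)}$ voters determines two finalists.

With two possible winners the corresponding statement is the directed
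Kahn--Kalai--Linial inequality, which is false. Our main tool is a directed
Poincar\'e inequality that does improve when individual influences are small.
It is obtained by applying the monotone rearrangement to the martingale
increments of a function.
\end{abstract}

\section{Introduction}

A voting rule turns the rankings submitted by $n$ voters into one winner among
$k$ alternatives. By the theorem of Gibbard and Satterthwaite
\cite{Gib73,Sat75}, a rule that has at least three possible winners and is not
a dictatorship must sometimes reward a voter for lying. Quantitative versions
of the theorem ask how often this happens.

The question is an isoperimetric one. For $g:\{0,1\}^n\to\{0,1\}$, let
$\Inf_i(g)$ be the probability that flipping the $i$-th bit of a random input
changes $g$. The Poincar\'e inequality and the theorem of Kahn, Kalai and
Linial (KKL) \cite{KKL88} state, respectively, that
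\begin{equation}\label{eq:classical}
\sum_i \Inf_i(g)\gtrsim \Var(g)
\qquad\text{and}\qquad
\max_i \Inf_i(g)\gtrsim \Var(g)\,\frac{\log n}{n}.
\end{equation}
A lie pays off only if the outcome moves against the change in the ballot. The
relevant quantity is therefore the \emph{directed} influence, which counts only
the edges on which $g$ decreases. The first inequality in \eqref{eq:classical}
has a directed analogue, with the distance to monotonicity in place of the
variance \cite{GGLRS00}. Ferreira Pinto \cite{Fer23} extended it to real-valued
functions on hypergrids and on $[0,1]^n$, by applying the \emph{monotone
rearrangement} along one axis after another. The second inequality has no such
analogue: Dubroff, Nadimpalli and Narayanan \cite{DNN22} constructed a function
that is far from monotone and whose directed influences are all $O(1/n)$.

Friedgut, Kalai, Keller and Nisan \cite{FKKN11} proved the counterpart of the
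Poincar\'e inequality for elections. Let $M_i(f)$ be the probability that a
random misreport is profitable for voter $i$. If $k=3$ and $f$ is
$\epsilon$-far from dictatorships and from two-valued rules, they showed that
$\sum_i M_i(f)\gtrsim\epsilon^6$. For constant $\epsilon$ it follows that
$\max_i M_i(f)=\Omega(1/n)$, whereas plurality has
$\max_i M_i(f)=O(1/\sqrt n)$. The first open problem of their paper asks
whether the bound $\Omega(1/n)$ can be improved. To our knowledge no
improvement has been published, and the example of \cite{DNN22} might suggest
that none is possible.

We show that a third possible winner restores the KKL phenomenon. We first fix
the model and then state the results.

\subsection{Manipulation power}

Let $k\ge3$ and let $\cS$ be the set of rankings of $[k]$. A \emph{rule} on a
finite set $V$ of voters, by default $V=[n]$, is a function $f:\cS^V\to[k]$.
The profile $\sigma\in\cS^V$ is always uniformly distributed. We write
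$\dist(f,g)=\Prob[f(\sigma)\ne g(\sigma)]$. The distance to a class of rules is
the distance to its nearest member.

\begin{definition}[\cite{FKKN11}]
Let $\sigma'$ be obtained from $\sigma$ by replacing $\sigma_i$ with an
independent uniform ranking. The \emph{manipulation power} of voter $i$ is
\[
M_i(f)=\Prob\big[\sigma_i\text{ ranks }f(\sigma')\text{ strictly above }f(\sigma)\big].
\]
\end{definition}

For nonempty $H\subseteq[k]$, let $\tp_H(\pi)$ be the highest element of $H$ in
the ranking $\pi$. We use the following classes of rules.
\begin{itemize}
\item $\Two$ consists of the rules that take at most two values.
\item $\Duel\subseteq\Two$ consists of the rules that, for some pair $\{a,b\}$,
take values in $\{a,b\}$ and depend only on how each voter compares $a$ with
$b$. Duels may be constant, and need not be monotone.
\item $\Dict$ consists of the \emph{dictatorships} $\tp_H(\sigma_i)$ with
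$|H|\ge3$. The class $\Dict^\pm$ also contains the \emph{anti-dictatorships},
which output the lowest element of such a set $H$ in $\sigma_i$.
\end{itemize}

\subsection{Results and main ideas}

\subsubsection{The most powerful manipulator}

Our main result answers the question of \cite{FKKN11}, for every $k\ge3$.

\begin{theorem}\label{thm:kkl}
There is an absolute constant $C$ such that every rule $f:\cS^n\to[k]$ with
$\dist(f,\Two\cup\Dict)\ge\epsilon>0$ satisfies
\[
\max_i M_i(f)\ \ge\ \Big(\frac{\epsilon}{k}\Big)^{C}\,\frac{\log n}{n}.
\]
\end{theorem}

No symmetry is assumed. If $f$ is invariant under a transitive group of
permutations of the voters, then the bound holds for every voter, so the
expected number of voters who can manipulate grows at least logarithmically in
$n$. Table~\ref{tab:context} compares the three settings discussed so far.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
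\begin{tabular}{l|l||l}
\textbf{Quantity} & \textbf{Function is far from}
& \textbf{Least possible maximum over $i$}\\ \hline\hline
Influence & constants & $\Theta(\log n/n)$ \quad\cite{KKL88,BL90}\\ \hline
Directed influence & monotone functions
& $\Theta(1/n)$ \quad\cite{GGLRS00,DNN22}\\ \hline
Manipulation power & $\Two\cup\Dict$
& $\Omega(1/n)$ for $k=3$ \quad\cite{FKKN11}\\
& & $\Theta(\log n/n)$ for $k\ge3$ \quad(this work)
\end{tabular}
\caption{KKL-type bounds, for fixed $k$ and a fixed small distance.}
\label{tab:context}
\end{table}

\subsubsection{A junta theorem}

Friedgut \cite{Fri98} showed that a Boolean function of bounded total influence
essentially depends on boundedly many bits. Bounded total manipulation power
cannot imply this. For instance, one voter may name two finalists and let a
majority of the others choose between them. We show that a short list chosen by
few voters is always present.

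\begin{theorem}\label{thm:junta}
There is an absolute constant $C$ such that the following holds. Let $K\ge1$
and $\epsilon\in(0,1]$, and let $f:\cS^n\to[k]$ satisfy $\sum_iM_i(f)\le K$.
Then there are a set $J^*$ of at most $\exp(K(k/\epsilon)^C)$ voters and a map
$P:\cS^{J^*}\to\binom{[k]}{2}$ such that
\[
\Prob\big[f(\sigma)\in P(\sigma_{J^*})\big]\ge1-\epsilon.
\]
\end{theorem}

\subsubsection{Tightness}

The dependence on $n$ in Theorem~\ref{thm:kkl} and the exponential dependence
on $K$ in Theorem~\ref{thm:junta} are both optimal.

\begin{proposition}\label{prop:tight}
For every $k\ge3$ and all large $n$ there is a rule $f$ with
$\dist(f,\Two\cup\Dict)\ge1/10$ and $\max_iM_i(f)=O(\log n/n)$. For this rule,
every set $J^*$ that determines two finalists with error at most $1/10$ has
size $\Omega(n/\log n)$.
\end{proposition}

\subsubsection{Main ideas}

Fix $k$. Suppose that the total manipulation power is $K$, that each voter has
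power at most $\tau$, and that $K\ll\log(1/\tau)$. We choose a random set $I$
of voters whose density $t$ satisfies
\[
1/\log(1/\tau)\ \ll\ t\ \ll\ 1/K .
\]
By the upper bound on $t$, the voters in $I$ have almost no manipulation power
in total. The inequality of \cite{Fer23} and the quantitative Arrow theorem
then show that, once the other ballots are fixed, the voters in $I$ are
essentially holding a duel.

By the lower bound on $t$, averaging over the ballots in $I$ nearly removes the
part of a function that has degree above a small multiple of $\log(1/\tau)$.
Our new inequality, Theorem~\ref{thm:increments}, shows that a function of such
low degree with tiny directed influences has nearly monotone martingale
increments, even when its total directed influence is large. This is enough for
a conditional form of Harris's inequality.

It remains to control which pair is duelling, since this may depend on the
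ballots outside $I$. We detect a duel between $a$ and $b$ with a statistic that
can be computed either from the event that $a$ wins or from the event that $b$
wins. The first description shows that the statistic depends only on
comparisons involving $a$, and the second that it depends only on comparisons
involving $b$. It therefore depends only on comparisons between $a$ and $b$.
Reverse hypercontractivity then shows that a contested duel cannot coexist with
a third likely winner.

\subsection{Discussion and open questions}

\paragraph{Two-valued rules must be excluded.}
In Theorem~\ref{thm:kkl}, the class $\Two\cup\Dict$ cannot be replaced by the
smaller class of strategyproof rules. Applying the function of \cite{DNN22} to
the comparisons between two fixed alternatives gives a rule that is far from
strategyproof and has $M_i=O(1/n)$ for all $i$.

\paragraph{Dependence on $\epsilon$ and $k$.}
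The exponent $C$ produced by our proof is very large, and we have not tried to
reduce it. We do not know the correct powers of $\epsilon$ and $k$.

\paragraph{A Talagrand-type inequality?}
It is natural to ask whether the hypothesis of Theorem~\ref{thm:kkl} implies
$\sum_iM_i/\log(e/M_i)\ge(\epsilon/k)^C$. Our argument uses one density $t$ for
all voters and does not give this.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects notation and tools.
Section~\ref{sec:poincare} proves the directed inequalities.
Section~\ref{sec:small} treats rules of small total manipulation power, and
Section~\ref{sec:main} proves Theorems~\ref{thm:kkl} and~\ref{thm:junta}.
Section~\ref{sec:tight} proves Proposition~\ref{prop:tight}, and
Section~\ref{sec:prior} reviews earlier work.

\section{Preliminaries}\label{sec:prelim}

We write $X\lk Y$ if $X\le k^CY$ for an absolute constant $C$. Since $k\ge3$,
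this absorbs absolute constants. Norms are taken with respect to uniform
probability measures, logarithms are natural, and $u^+=\max\{u,0\}$.

For a rule $f$, let $f_a$ be the indicator of $\{f=a\}$. Let $f|\sigma_U$ be
the rule on the remaining voters obtained by fixing the ballots in $U$. For
$i\notin U$ we have $\E\,M_i(f|\sigma_U)=M_i(f)$. Let $L_a(\pi)$ be the set of
alternatives below $a$ in $\pi$. Let $x^{ab}\in\{0,1\}^V$ record which voters
prefer $a$ to $b$. For distinct $a,b,c$, the unbiased bits $x^{ab}_i$ and
$x^{ac}_i$ have correlation $1/3$.

\subsection{Hypercontractivity and Arrow's theorem}

A function $g:\cS^V\to\mathbb{R}$ has \emph{degree at most $D$} if it is a sum
of functions that each depend on at most $D$ ballots. Let $g^{\le D}$ be the
orthogonal projection of $g$ onto such functions, and let
$g^{>D}=g-g^{\le D}$. Let $A_Ig$ be the average of $g$ over the ballots in $I$.
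In the orthogonal decomposition $g=\sum_{S}g^{=S}$ of \cite[Chapter 8]{OD14},
the operator $A_I$ deletes the terms with $S\cap I\ne\emptyset$. Hence, if $I$
contains each voter independently with probability at least $t$, then
\begin{equation}\label{eq:smoothing}
\E_I\big\|(A_Ig)^{>D}\big\|_2^2\le(1-t)^D\|g\|_2^2 .
\end{equation}

\begin{fact}[{\cite[Chapter 10]{OD14}}]\label{fact:hyper}
Let $B=k!$. If $g$ has degree at most $D$, then $\|g\|_4\le B^D\|g\|_2$. By
duality, every $g$ satisfies $\|g^{\le D}\|_2\le B^D\|g\|_{4/3}$.
\end{fact}

\begin{fact}[Reverse hypercontractivity \cite{Bor82,MORSS06}]\label{fact:reverse}
Let $(X_i,Y_i)$ be independent pairs of unbiased bits, or of jointly Gaussian
standard variables, with correlation $\rho\in[0,1)$. If $0<p\le1-\rho$ and
$u,v$ take values in $[0,1]$, then
\[
\E[u(X)v(Y)]\ge\big(\E u(X)\cdot\E v(Y)\big)^{1/p}.
\]
\end{fact}

A \emph{tournament rule} decides, for each pair $\{a,b\}$ and as a function of
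$x^{ab}$, which of the two \emph{beats} the other.

\begin{fact}[{\cite{Kel12} and \cite[Theorem 1.2]{Mos12}}]\label{fact:arrow}
There is an absolute constant $C_0$ with the following property. A tournament
rule on three alternatives that is cyclic with probability at most $\delta$
agrees, with probability at least $1-C_0\delta^{1/3}$, with a tournament rule
that is never cyclic. A tournament rule on three alternatives that is never
cyclic, and that places each alternative first at some profile, is the ranking
of a fixed voter or the reverse of that ranking.
\end{fact}

\subsection{Two facts about rankings}

The first lemma is a robust form of the option-set description of strategyproof
rules \cite{BP90}; see also \cite{DP08}.

\begin{lemma}\label{lem:onevoter}
For every rule $f$ and voter $i$ there is a rule of the form
$f^i(\sigma)=\tp_{H(\sigma_{-i})}(\sigma_i)$ with $\dist(f,f^i)\le4kM_i(f)$. In
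particular, when the other ballots are fixed, $f^i_a$ is a non-decreasing
function of the set $L_a(\sigma_i)$.
\end{lemma}
\begin{proof}
Fix $\sigma_{-i}$. Let $\phi=f|\sigma_{-i}$, $\nu=M_i(\phi)$ and
$H=\{a:\Prob[\phi=a]\ge1/(2k)\}$, which is nonempty. If $a\notin H$, then with
probability at least $1/(2k)$ the true ranking $\pi$ has $a$ on top and
$\phi(\pi)\ne a$. In that case every report that elects $a$ is profitable.
These events are disjoint for different $a$, so $\Prob[\phi\notin H]\le2k\nu$.
If instead $\phi(\pi)\in H\setminus\{\tp_H(\pi)\}$, then a random report is
profitable with probability at least $1/(2k)$. Such rankings $\pi$ thus have
probability at most $2k\nu$. Add the two bounds and average over $\sigma_{-i}$.
\end{proof}

\begin{lemma}\label{lem:projections}
Let $\Pi_a$ be conditional expectation given $(L_a(\sigma_i))_{i\in V}$, and
let $\Pi_{ab}$ be conditional expectation given $x^{ab}$. Then every
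$g:\cS^V\to\mathbb{R}$ satisfies
\[
\|g-\Pi_{ab}g\|_2\le2k\big(\|g-\Pi_ag\|_2+\|g-\Pi_bg\|_2\big).
\]
\end{lemma}
\begin{proof}
Consider first one voter. On functions of $L_a$, the positive semidefinite
operator $\Pi_a\Pi_b\Pi_a$ is the Markov chain that samples $L_b$ given $L_a$
and then a new $L_a$ given $L_b$. This chain preserves $x^{ab}$. Given any
value of $L_a$ that contains $b$, the alternative $b$ is last with probability
at least $1/k$. Given any other value, $b$ is first with probability at least
$1/k$. So within each of its two classes, the chain forgets its state with
probability at least $1/k$.

It follows that $\Pi_a\Pi_b\Pi_a$ fixes the functions of $x^{ab}$, and that its
other eigenvalues lie in $[0,1-1/k]$. Both properties pass to tensor powers, as
in \cite{Wit75}. Thus $u=g-\Pi_{ab}g$ satisfies
$\|\Pi_b\Pi_au\|_2\le(1-\frac1{2k})\|u\|_2$. The claim follows because
$u-\Pi_b\Pi_au=(g-\Pi_bg)+\Pi_b(g-\Pi_ag)$.
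\end{proof}

\subsection{Fibers and directed influences}

A \emph{box structure} is a partition of $\cS$ into \emph{cells}, together with
an identification of each cell with a box $[q_1]\times\dots\times[q_k]$, where
$1\le q_j\le k$. The side lengths may depend on the cell. The \emph{trivial}
structure has singleton cells. We need two others.

\begin{lemma}\label{lem:boxes}
For each $a$ there is a box structure, the \emph{$a$-structure}, whose cells
are the level sets of $L_a$. For each pair $a\ne b$ there is a box structure,
the \emph{$ab$-structure}, whose two cells are given by the order of $a$ and
$b$, and in which both $L_a$ and $L_b$ are non-decreasing along every axis.
\end{lemma}
\begin{proof}
The level set $\{L_a=L\}$ has $|L|!\,(k-1-|L|)!$ elements, so it can be
identified with a box of the required form.

For the second structure we use the insertion (Lehmer) code. List the
alternatives as $a_1=a$, $a_2=b$, $a_3,\dots,a_k$. Let $y_j\in[j]$ be the
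position of $a_j$, counted from the top, among $a_1,\dots,a_j$. Then
$(y_3,\dots,y_k)$ identifies each cell with $[3]\times\dots\times[k]$. Fix
$e\in\{a,b\}$ and let $r_j$ be the position of $e$ among $a_1,\dots,a_j$, so
that $r_2$ is constant on the cell. For $j\ge3$, the alternative $a_j$ is above
$e$ exactly when $y_j\le r_{j-1}$. In that case $r_j=r_{j-1}+1$, and otherwise
$r_j=r_{j-1}$. If $y\le y'$, induction on $j$ gives $r'_j\le r_j$, and shows
that $y'_j\le r'_{j-1}$ implies $y_j\le r_{j-1}$. So the set of alternatives
above $e$ can only shrink.
\end{proof}

Suppose that each voter has been given a box structure, and let $z(\sigma)$ be
the vector of cells. Each level set of $z$, called a \emph{fiber}, is a box
whose axes are indexed by the pairs $\ell=(i,j)\in V\times[k]$. On a fiber, set
$\partial_\ell g(y)=g(y+e_\ell)-g(y)$ if $y+e_\ell$ lies in the box, and
$\partial_\ell g(y)=0$ otherwise. Let
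$\partial^-_\ell g=\min\{\partial_\ell g,0\}$, and define
\[
\Inf_i^-(g)=\sum_{j=1}^k\big\|\partial^-_{(i,j)}g\big\|_1,
\qquad
\Cov^-(g,h)=\E\Big[\big(\E[g\mid z]\,\E[h\mid z]-\E[gh\mid z]\big)^+\Big].
\]
If $g'$ is non-decreasing along all axes of voter $i$, then
$|\partial^-_{(i,j)}g|\le|\partial_{(i,j)}(g-g')|$, and so
\begin{equation}\label{eq:inf}
\Inf_i^-(g)\le2k\,\|g-g'\|_1 .
\end{equation}

\section{Directed Poincar\'e inequalities on fibers}\label{sec:poincare}

Throughout this section the box structures are arbitrary and
$g,h:\cS^V\to[0,1]$. If $g$ and $h$ are monotone on each fiber, then
$\Cov^-(g,h)=0$ by Harris's inequality \cite{Har60}. We prove two approximate
versions of this statement.

\subsection{Monotone rearrangement}

Let $R_\ell$ be the operator that sorts the values of a function into
non-decreasing order on every line in direction $\ell$. It preserves the
multiset of values on each line, and hence all norms. By the rearrangement
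inequality it is non-expansive:
$\|R_\ell u-R_\ell v\|_2\le\|u-v\|_2$.

\begin{fact}[{\cite[Lemma 3.5 and Section 3.2]{Fer23}}]\label{fact:source}
Let $u$ be a real function on a box with side lengths at most $k$. Then
$\|u-R_\ell u\|_1\le2k\|\partial^-_\ell u\|_1$ for every axis $\ell$. The
function $u^*$ obtained by applying all the operators $R_\ell$ in succession is
monotone, and $\|u-u^*\|_1\le2k\sum_\ell\|\partial_\ell^-u\|_1$.
\end{fact}

In \cite{Fer23} this is stated for boxes with all sides equal to $m$, with
constant $2m$. The general case follows by taking $m=k!$ and repeating each
point of a side of length $q$ exactly $m/q$ times.

\begin{corollary}\label{cor:harris}
$\Cov^-(g,h)\le2k\sum_i\big(\Inf^-_i(g)+\Inf^-_i(h)\big)$.
\end{corollary}
\begin{proof}
On a fixed fiber, Harris's inequality gives
\[
\E g\,\E h=\E g^*\,\E h^*\le\E[g^*h^*]\le\E[gh]+\|g-g^*\|_1+\|h-h^*\|_1 .
\]
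Apply Fact~\ref{fact:source} and average over the fibers.
\end{proof}

\subsection{Rearranging martingale increments}

Corollary~\ref{cor:harris} says nothing when the total directed influence is
large. For that regime we rearrange increments instead. Number the axes
$1,2,\dots$ in any order, and let $\cG_\ell$ be the $\sigma$-algebra generated
by $z$ and the first $\ell$ coordinates. Define
\[
g_\ell=\E[g\mid\cG_\ell]-\E[g\mid\cG_{\ell-1}],
\qquad
\Delta(g)^2=\sum_\ell\|g_\ell-R_\ell g_\ell\|_2^2 .
\]
The increments are orthogonal, so $\sum_\ell\|g_\ell\|_2^2\le\|g\|_2^2$.

\begin{lemma}\label{lem:cov}
$\Cov^-(g,h)\le\Delta(g)+\Delta(h)$.
\end{lemma}
\begin{proof}
The covariance of $g$ and $h$ given $z$ is $\sum_\ell\E[g_\ell h_\ell\mid z]$.
On each line in direction $\ell$, the functions $R_\ell g_\ell$ and
$R_\ell h_\ell$ are non-decreasing and have mean zero. By Chebyshev's sum
inequality their product has nonnegative mean on the line. Therefore
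\begin{align*}
\Cov^-(g,h)
&\le\sum_\ell\|g_\ell h_\ell-(R_\ell g_\ell)(R_\ell h_\ell)\|_1\\
&\le\sum_\ell\Big(\|g_\ell-R_\ell g_\ell\|_2\|h_\ell\|_2
+\|g_\ell\|_2\|h_\ell-R_\ell h_\ell\|_2\Big).
\end{align*}
Now use the Cauchy--Schwarz inequality and $\|g\|_2,\|h\|_2\le1$.
\end{proof}

In the next inequality the directed influences appear with exponent $3/2$. This
is the source of the logarithmic gain in Theorem~\ref{thm:kkl}.

\begin{theorem}\label{thm:increments}
For every integer $D\ge0$,
\[
\Delta(g)^2\le4\|g^{>D}\|_2^2
+4B^D\Big(\sum_i\big(2k\Inf^-_i(g)\big)^{3/2}\Big)^{1/2}.
\]
\end{theorem}
\begin{proof}
Write $g_\ell=u_\ell+v_\ell$, where $u_\ell$ and $v_\ell$ are the increments of
$g^{\le D}$ and $g^{>D}$. Each $\cG_\ell$ is a product of $\sigma$-algebras on
the individual ballots, so conditioning on it does not increase degree. Hence
$u_\ell$ has degree at most $D$. Put
\[
w_\ell=g_\ell-R_\ell g_\ell,\qquad w'_\ell=u_\ell-R_\ell u_\ell .
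\]
Since $R_\ell$ is non-expansive, $\|w_\ell-w'_\ell\|_2\le2\|v_\ell\|_2$. Since
it preserves norms, Fact~\ref{fact:hyper} gives
$\|w'_\ell\|_4\le2B^D\|u_\ell\|_2$. The values of $g_\ell$ on a line in
direction $\ell$ differ by at most $1$, so $|w_\ell|\le1$ and
$\|w_\ell\|_{4/3}\le\|w_\ell\|_1^{3/4}$. By H\"older's inequality,
\[
\|w_\ell\|_2^2\le\|w_\ell-w'_\ell\|_2^2+2\,\E[w_\ell w'_\ell]
\le4\|v_\ell\|_2^2+4B^D\|w_\ell\|_1^{3/4}\|u_\ell\|_2 .
\]
Sum over $\ell$. We have $\sum_\ell\|v_\ell\|_2^2\le\|g^{>D}\|_2^2$ and
$\sum_\ell\|u_\ell\|_2^2\le1$, so Cauchy--Schwarz yields
\[
\Delta(g)^2\le4\|g^{>D}\|_2^2+4B^D\Big(\sum_\ell\|w_\ell\|_1^{3/2}\Big)^{1/2}.
\]
Finally, $\partial_\ell g_\ell=\E[\partial_\ell g\mid\cG_\ell]$.
Fact~\ref{fact:source} on each fiber and Jensen's inequality give
\[
\|w_\ell\|_1\le2k\|\partial^-_\ell g_\ell\|_1\le2k\|\partial_\ell^-g\|_1 .
\]
Hence $\sum_j\|w_{(i,j)}\|_1^{3/2}\le(2k\Inf_i^-(g))^{3/2}$ for each voter $i$.
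\end{proof}

\section{Rules of small total manipulation power}\label{sec:small}

We need a version of the theorem of \cite{FKKN11} for every $k$, so we include
a proof. It follows their three steps. The additional ingredients are the
$ab$-structure and a Gaussian argument for the alternatives outside a triple.
As in \cite{FKKN11}, we measure dependence on irrelevant alternatives by
\[
\dep(f)=\sum_{\{a,b\}}\E\min\big\{\Prob[f=a\mid x^{ab}],\ \Prob[f=b\mid x^{ab}]\big\}.
\]

\begin{lemma}\label{lem:dep}
Every rule $f$ satisfies $\dist(f,\Duel\cup\Dict^\pm)\lk\dep(f)^{1/18}$.
\end{lemma}
\begin{proof}
Let $\eta=\dep(f)$ and $\zeta=C_0(2k\eta^{1/6})^{1/3}$. We may assume that
$\zeta+\eta<1/(4k)$, since otherwise the claim is trivial. Say that $a$ beats
$b$ if $\Prob[f=a\mid x^{ab}]>\Prob[f=b\mid x^{ab}]$, breaking ties by index.
Except with probability $\eta$, the winner $f(\sigma)$ beats every other
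alternative.

Let $c$ be a most likely winner, and let $a,b$ be two other alternatives. Let
$T$ be the event that the tournament is cyclic on $\{a,b,c\}$. Let $G$ be the
event that $c$ beats every alternative outside this triple. Then
$\Prob[G]\ge1/k-\eta\ge1/(2k)$. On $T\cap G$ every alternative is beaten by
another, so $\Prob[T\cap G]\le\eta$.

Generate the rankings by sorting independent standard Gaussian scores, and let
$\xi_e\in\mathbb{R}^V$ be the vector of scores of alternative $e$. The event
$T$ is determined by $Y=(2\xi_c-\xi_a-\xi_b)/\sqrt6$ and $\xi_a-\xi_b$. The
event $G$ is determined by $\xi_c$ and the scores outside the triple. The pair
$(\xi_c,Y)$, the vector $\xi_a-\xi_b$ and the scores outside the triple are
mutually independent. Corresponding coordinates of $\xi_c$ and $Y$ have
correlation $\sqrt{2/3}<5/6$. By Fact~\ref{fact:reverse},
\[
\eta\ge\Prob[T\cap G]=\E\big[\Prob[T\mid Y]\,\Prob[G\mid\xi_c]\big]
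\ge\big(\Prob[T]/(2k)\big)^6 .
\]
So $\Prob[T]\le2k\eta^{1/6}$. By Fact~\ref{fact:arrow}, the tournament on
$\{a,b,c\}$ is $\zeta$-close to one that is never cyclic.

Let $H=\{a:\Prob[f=a]>\zeta+\eta\}$. Then $c\in H$ and
$\Prob[f\notin H]\le k(\zeta+\eta)$. If $|H|\le2$, take a pair containing $H$.
The tournament on this pair is a duel within distance $k(\zeta+\eta)+\eta$ of
$f$.

Suppose that $|H|\ge3$, and let $a,b\in H\setminus\{c\}$ be distinct. The
approximating tournament on $\{a,b,c\}$ places each alternative first with
positive probability, so it is the ranking of some voter or its reverse.
Distinct functions among $x_i$ and $1-x_i$, $i\in V$, disagree with probability
at least $1/2>2\zeta$. Hence the contest between $a$ and $c$ alone determines
the voter and the orientation, and these are the same for all such triples.
Except with probability $k^2\zeta$, the tournament on $H$ is then this voter's
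ranking in this orientation. So $f$ is within $k^2\zeta+k(\zeta+\eta)+\eta$ of
$\Dict^\pm$.
\end{proof}

\begin{corollary}\label{cor:small}
Every rule $f$ satisfies
$\dist(f,\Duel\cup\Dict^\pm)\lk\big(\sum_iM_i(f)\big)^{1/36}$.
\end{corollary}
\begin{proof}
Give every voter the $ab$-structure. By Lemma~\ref{lem:onevoter} and
\eqref{eq:inf}, both $\Inf^-_i(f_a)$ and $\Inf^-_i(f_b)$ are at most
$8k^2M_i(f)$. Since $f_af_b=0$, Corollary~\ref{cor:harris} gives
\[
\E\big[\Prob[f=a\mid x^{ab}]\,\Prob[f=b\mid x^{ab}]\big]
=\Cov^-(f_a,f_b)\le32k^3\sum_iM_i(f).
\]
As $\min\{u,v\}\le\sqrt{uv}$, we get $\dep(f)\lk(\sum_iM_i(f))^{1/2}$. Now
apply Lemma~\ref{lem:dep}.
\end{proof}

\section{Rules of small individual manipulation power}\label{sec:main}

Fix a rule $f$ on $[n]$ and write $M_i=M_i(f)$. Let $K\ge1$ satisfy
$\sum_iM_i\le K$, and let $0<\kappa\le1/4$. Set
\[
t=\frac{\kappa}{K},\qquad D=\Big\lceil\frac{K}{\kappa^2}\Big\rceil,\qquad
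\tau=\frac{\kappa^4}{K^2B^{4D}},\qquad J=\{i:M_i>\tau\}.
\]
These choices ensure that
\begin{equation}\label{eq:parameters}
(1-t)^D\le\kappa,\qquad
B^D\Big(\sum_{i\notin J}M_i^{3/2}\Big)^{1/2}\le\kappa,\qquad
\log(1/\tau)=O(k^2K/\kappa^2).
\end{equation}
Place each voter independently in $I_1$ with probability $t$, in $I_2$ with
probability $t$, and in $U$ otherwise. Let $I=I_1\cup I_2$ and $F=J\cap U$.
Unless we say otherwise, expectations in this section are over both this
partition and $\sigma$. Both main theorems follow from the next statement.

\begin{proposition}\label{prop:main}
There is an absolute constant $\alpha>0$ such that
\[
\E\dist\big(f|\sigma_F,\ \Two\cup\Dict^\pm\big)\lk\kappa^\alpha .
\]
\end{proposition}

\subsection{A small random set of voters holds a duel}

Let $\omega=\dist(f|\sigma_U,\Duel)$, where $f|\sigma_U$ is a rule on $I$.

\begin{lemma}\label{lem:duel}
$\E\,\omega\lk\kappa^{1/72}$.
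\end{lemma}
\begin{proof}
Generate $I$ in two steps. Let $I^+$ contain each voter with probability
$\sqrt\kappa/K$, and keep each member of $I^+$ with probability $2\sqrt\kappa$.
Fixing the ballots outside $I^+$ leaves a rule whose expected total
manipulation power is at most $\sqrt\kappa$. Let $h$ be a nearest member of
$\Duel\cup\Dict^\pm$ to this rule. By Corollary~\ref{cor:small} and Jensen's
inequality, its expected distance from the rule is $\lk\kappa^{1/72}$.

Now choose $I$ and fix the ballots in $I^+\setminus I$ in both rules. This
preserves their expected distance. If $h$ is a duel, it remains one. If
$h\in\Dict^\pm$, it becomes constant unless its voter is kept, which happens
with probability $2\sqrt\kappa$.
\end{proof}

We next define the statistic that detects the duelling pair. Let $g$ be a rule
on $I$ and let $r\in\{1,2\}$. Obtain $\sigma'_I$ from $\sigma_I$ by removing
$b$ from each ballot in $I_r$ and reinserting it at an independent uniform
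position. Note that $\sigma'_I$ is uniform. For $a\ne b$, define
\[
Z_a(g)=\Prob[g=a],\qquad
s^r_{ab}(g)=\Prob[g_a(\sigma_I)\ne g_a(\sigma'_I)],\qquad
s_{ab}(g)=\tfrac12\big(s^1_{ab}(g)+s^2_{ab}(g)\big),
\]
where the probabilities are over $\sigma_I$ and $\sigma'_I$ only. Both $Z_a(g)$
and $s_{ab}(g)$ depend only on $g_a$. With respect to $\dist$, they are
$1$-Lipschitz and $2$-Lipschitz in $g$, respectively. From now on $Z_a$ and
$s_{ab}$ denote their values at $g=f|\sigma_U$. For a fixed partition, these
are functions $\cS^U\to[0,1]$.

\begin{lemma}\label{lem:statistic}
For distinct $a,b,c$, the following hold pointwise:
\begin{align*}
|s_{ab}-s_{ba}|&\le4\omega, & Z_aZ_bZ_c&\le\omega,\\
Z_aZ_b&\le\tfrac32s_{ab}+5\omega, & s_{ab}&\le2Z_aZ_b+6\omega .
\end{align*}
\end{lemma}
\begin{proof}
A duel never outputs one of $a,b,c$, which gives $Z_aZ_bZ_c\le\omega$. By the
Lipschitz bounds, it suffices to prove the other three statements with
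$\omega=0$ for an exact duel $g$.

Suppose that the pair of $g$ is not $\{a,b\}$. Then either $g_a=0$, or $g_a$
does not depend on the position of $b$. So $s_{ab}(g)=0$. Likewise
$s_{ba}(g)=0$, and $Z_a(g)Z_b(g)=0$.

Suppose that the pair is $\{a,b\}$, and write $g_a=1-g_b=G(x^{ab})$. For one
voter, the values of $x^{ab}_i$ before and after reinserting $b$ are unbiased
bits with correlation
\[
\rho=\frac1{k-1}\sum_{j=1}^{k-1}\Big(1-\frac{2j}k\Big)^2
=\frac{k-2}{3k}\in\Big(0,\frac13\Big).
\]
The same holds for reinserting $a$. In terms of the Fourier coefficients of $G$,
\[
s_{ab}(g)=s_{ba}(g)=\sum_{S\ne\emptyset}
\big(2-\rho^{|S\cap I_1|}-\rho^{|S\cap I_2|}\big)\widehat G(S)^2 .
\]
Each bracket lies in $[2/3,2]$, and
$\sum_{S\ne\emptyset}\widehat G(S)^2=Z_a(g)Z_b(g)$.
\end{proof}

\subsection{Applying the directed inequality}

In the rest of this section, $\Pi_a$ and $\Pi_{ab}$ act on the ballots in
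$U\setminus F$, with the partition and $\sigma_F$ held fixed. Put
\[
p_{ab}=\Pi_{ab}Z_a,\qquad q_{ab}=p_{ab}\,p_{ba}.
\]

\begin{lemma}\label{lem:outer}
For $a\ne b$,
\[
\E\big(q_{ab}-\Pi_{ab}[Z_aZ_b]\big)^+\lk\kappa^{1/2}
\qquad\text{and}\qquad
\E\big(s_{ab}-\Pi_as_{ab}\big)^2\lk\kappa^{1/2}.
\]
\end{lemma}
\begin{proof}
Give the voters in $F$ the trivial structure. If the voters in $U\setminus F$
have the $ab$-structure, the first quantity is $\E\Cov^-(Z_a,Z_b)$. If they
have the $a$-structure, the second quantity is $\E\Cov^-(s_{ab},1-s_{ab})$. By
Lemma~\ref{lem:cov}, it suffices to show that $\E\,\Delta(g)^2\lk\kappa$ for
each of these four functions $g$ in the corresponding structure. We bound the
two terms in Theorem~\ref{thm:increments}.

For the first term, $Z_a=A_If_a$, so \eqref{eq:smoothing} and
\eqref{eq:parameters} give $\E\|Z_a^{>D}\|_2^2\le\kappa$, and likewise for
$Z_b$. Next, $s^1_{ab}=A_{I_2}u$, where $u$ is the probability of the event
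defining $s^1_{ab}$ conditioned on all ballots outside $I_1$. The function $u$
depends on $I_1$ but not on $I_2$. Given $I_1$, each remaining voter lies in
$I_2$ independently with probability $t/(1-t)\ge t$. Hence
$\E\|(s^1_{ab})^{>D}\|_2^2\le\kappa$. The same holds for $s^2_{ab}$, and
therefore for $s_{ab}$ and $1-s_{ab}$.

For the second term, let $i\in U\setminus F$, so that $i\notin J$. Recompute
the four functions using the rule $f^i$ of Lemma~\ref{lem:onevoter} in place of
$f$. This changes each of them by at most $8kM_i$ in $L^1$. The new versions of
$Z_a$ and $Z_b$ are non-decreasing along the axes of voter $i$ in the
$ab$-structure. The new version of $s_{ab}$ is computed from $f^i_a$ alone, so
it depends on $\sigma_i$ only through $L_a(\sigma_i)$. It is thus constant
along the axes of voter $i$ in the $a$-structure. By \eqref{eq:inf},
$\Inf^-_i(g)\le16k^2M_i$ in all four cases. For $i\in F$ we have
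$\Inf^-_i(g)=0$. By \eqref{eq:parameters}, the second term is $\lk\kappa$.
\end{proof}

The first bound in Lemma~\ref{lem:outer} compares $q_{ab}$ with the average of
$Z_aZ_b$ over a fiber. The statistic $s_{ab}$ lets us remove the average.

\begin{lemma}\label{lem:pointwise}
For $a\ne b$, we have $\E(q_{ab}-3Z_aZ_b)^+\lk\kappa^{1/144}$.
\end{lemma}
\begin{proof}
Fix the partition and $\sigma_F$. Since $\Pi_b$ is an orthogonal projection,
\[
\|s_{ab}-\Pi_bs_{ab}\|_2\le\|s_{ba}-\Pi_bs_{ba}\|_2+\|s_{ab}-s_{ba}\|_2 .
\]
Insert this in Lemma~\ref{lem:projections}, square, and average. By
Lemmas~\ref{lem:duel}, \ref{lem:statistic} and~\ref{lem:outer}, we obtain
\[
\E(s_{ab}-\Pi_{ab}s_{ab})^2\lk\kappa^{1/2}+\E\,\omega^2\lk\kappa^{1/72}.
\]
Hence $\E|s_{ab}-\Pi_{ab}s_{ab}|\lk\kappa^{1/144}$. By
Lemma~\ref{lem:statistic} again,
\[
\Pi_{ab}[Z_aZ_b]\le\tfrac32\Pi_{ab}s_{ab}+5\Pi_{ab}\omega
\le3Z_aZ_b+\tfrac32|s_{ab}-\Pi_{ab}s_{ab}|+9\omega+5\Pi_{ab}\omega .
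\]
Combine this with the first bound of Lemma~\ref{lem:outer}.
\end{proof}

\subsection{The third winner}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix the partition and $\sigma_F$, and write $\E'$ for expectation over the
ballots in $U\setminus F$. Let $\gamma\in[0,1]$ be the largest of the numbers
\[
\E'(q_{ab}-3Z_aZ_b)^+\qquad\text{and}\qquad\E'[Z_aZ_bZ_c]
\]
over distinct $a,b,c$. Lemmas~\ref{lem:duel}, \ref{lem:statistic}
and~\ref{lem:pointwise} give $\E\gamma\lk\kappa^{1/144}$. Let $g=f|\sigma_F$.
We will show that
\begin{equation}\label{eq:goal}
\dist(g,\Two\cup\Dict^\pm)\lk\gamma^{1/216}.
\end{equation}
The proposition then follows from Jensen's inequality, with
$\alpha=1/(144\cdot216)$.

Let $a,b,c$ be distinct and let $\lambda>0$. We have
$\E'[Z_bq_{ac}]\le3\E'[Z_aZ_bZ_c]+\gamma\le4\gamma$. Splitting according to
whether $p_{ac}\le\lambda$ gives
\[
\E'[Z_aZ_b\,p_{ca}]
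\le\E'\big[Z_a\mathbf 1_{\{p_{ac}\le\lambda\}}\big]+\frac1\lambda\E'[Z_bq_{ac}]
\le\lambda+\frac{4\gamma}{\lambda},
\]
where the last step uses $\Pi_{ac}Z_a=p_{ac}$. The infimum of the right side
over $\lambda$ is $4\sqrt\gamma$. Therefore
\[
\E'[q_{ab}\,p_{ca}]\le\gamma+3\E'[Z_aZ_b\,p_{ca}]\le13\sqrt\gamma .
\]
Now $q_{ab}$ is a function of $x^{ab}$ and $p_{ca}$ is a function of $x^{ac}$,
both restricted to $U\setminus F$. Also $\E'p_{ca}=\Prob[g=c]$.
Fact~\ref{fact:reverse} with $\rho=1/3$ and $p=2/3$ yields
\begin{equation}\label{eq:third}
\E'[q_{ab}]\cdot\Prob[g=c]\le(13\sqrt\gamma)^{2/3}\le6\gamma^{1/3}.
\end{equation}

If at most two alternatives $c$ have $\Prob[g=c]>\gamma^{1/6}$, then
$\dist(g,\Two)\le k\gamma^{1/6}$, which implies \eqref{eq:goal}. Otherwise
every pair $\{a,b\}$ misses such an alternative, and \eqref{eq:third} gives
$\E'q_{ab}\le6\gamma^{1/6}$ for all pairs. The function $p_{ab}$ is the average
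of $\Prob[g=a\mid x^{ab}]$ over the bits of the voters in $I$. Since the
minimum is concave,
\[
\dep(g)\le\sum_{\{a,b\}}\E'\min\{p_{ab},p_{ba}\}
\le\sum_{\{a,b\}}(\E'q_{ab})^{1/2}\lk\gamma^{1/12}.
\]
Lemma~\ref{lem:dep} now gives \eqref{eq:goal}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:kkl}]
We may assume that $M_i\le1/(12k)$ for all $i$, since otherwise the bound holds
for large $C$. We first rule out anti-dictatorships. The highest element of
$H'$ in a ranking can equal the lowest element of $H$ only if it is the unique
element of $H\cap H'$. For $|H|\ge3$ this has probability at most $1/3$. So
$f^i$ is at distance at least $2/3$ from each anti-dictatorship of voter $i$,
and $f$ is at distance at least $2/3-4kM_i\ge1/3$ from it. Hence
\begin{equation}\label{eq:far}
\dist(f,\Two\cup\Dict^\pm)\ge\epsilon/3 .
\end{equation}

Take $K=\max\{1,\sum_iM_i\}$. Take $\kappa=(\epsilon/k)^{C_1}$, with an
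absolute constant $C_1$ so large that the bound in
Proposition~\ref{prop:main} is less than $\epsilon/3$. If $J$ were empty, then
$f|\sigma_F=f$, contradicting \eqref{eq:far}. So $\max_iM_i>\tau$. By
\eqref{eq:parameters} for the first bound below, and by
Corollary~\ref{cor:small} with \eqref{eq:far} for the second, there is
$\Lambda=(k/\epsilon)^{O(1)}\ge1$ such that
\[
\max_iM_i\ge e^{-\Lambda K}\qquad\text{and}\qquad\sum_iM_i\ge1/\Lambda .
\]
The second bound gives $K\le\Lambda\sum_iM_i$. If
$\sum_iM_i\ge(\log n)/(2\Lambda^2)$, the theorem follows by averaging.
Otherwise $\Lambda K\le\frac12\log n$, and the first bound gives
$\max_iM_i\ge n^{-1/2}\ge(\log n)/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:junta}]
We add to $J$ the voters who are often made dictator by the ballots in $J$. For
$j\notin J$, let $Q_j$ be the event that $f|\sigma_J$ is within distance $1/4$
of a member of $\Dict^\pm$ that depends on voter $j$. Members of $\Dict^\pm$
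that depend on different voters are at distance at least $2/3$, so the events
$Q_j$ are disjoint. Let $\pi_j=\Prob[Q_j]$ and
\[
J^*=J\cup\{j\notin J:\pi_j>\tau\}.
\]
Then $|J^*|\le(K+1)/\tau$.

Let $h$ be a nearest member of $\Two\cup\Dict^\pm$ to $f|\sigma_F$, and let
$\zeta$ be its distance from $f|\sigma_F$. For $j\notin J^*$, let $W_j$ be the
event that $\zeta\le1/8$ and $h$ is a member of $\Dict^\pm$ that depends on
voter $j$. On $W_j$, Markov's inequality shows that $Q_j$ has probability at
least $1/2$ over the ballots in $J\setminus F=J\cap I$. In other words,
$A_I\mathbf 1_{Q_j}\ge1/2$. By \eqref{eq:smoothing} and Fact~\ref{fact:hyper},
\[
\Prob[W_j]\le4\,\E\|A_I\mathbf 1_{Q_j}\|_2^2
\le4\big(\kappa\pi_j+B^{2D}\pi_j^{3/2}\big)\le8\kappa\pi_j ,
\]
where we used $B^{2D}\tau^{1/2}\le\kappa$. So the union of the events $W_j$ has
probability at most $8\kappa$.

If $\zeta\le1/8$ and no $W_j$ occurs, then $h$ takes at most two values once
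the ballots in $J^*\setminus F$ are fixed as well. In that case the conditional
expectation of $\dist(f|\sigma_{J^*},\Two)$ is at most $\zeta$. If
$\zeta>1/8$, it is at most $1<8\zeta$. Proposition~\ref{prop:main} gives
\[
\E\dist(f|\sigma_{J^*},\Two)\le8\,\E\zeta+8\kappa\lk\kappa^\alpha .
\]
For $\kappa=(\epsilon/k)^{C_1}$ with $C_1$ large, this is at most $\epsilon$.
Let $P(\sigma_{J^*})$ consist of two most likely values of $f|\sigma_{J^*}$.
The bound on $|J^*|$ follows from \eqref{eq:parameters}.
\end{proof}

\section{Tightness}\label{sec:tight}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Let $G$ be the tribes function of Ben-Or and Linial \cite{BL90} on
$\lfloor n/2\rfloor$ bits. For large $n$, its mean lies in $[1/3,2/3]$ and all
its influences are $O(\log n/n)$. Fix distinct alternatives $a,b,c$ and
disjoint sets $V_1,V_2$ of $\lfloor n/2\rfloor$ voters. Define
\[
f(\sigma)=\begin{cases}
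a&\text{if }G(x^{ac}_{V_1})=1,\\
b&\text{if }G(x^{ac}_{V_1})=0\text{ and }G(x^{bc}_{V_2})=1,\\
c&\text{otherwise.}
\end{cases}
\]
Each of $a,b,c$ wins with probability at least $1/9$. Resampling one ballot
changes the winner with probability $O(\log n/n)$, so $M_i(f)=O(\log n/n)$.

Let $P(\sigma_{J^*})$ be any pair determined by the ballots in a set $J^*$, and
let $\sigma'$ be obtained by resampling those ballots. Then $f(\sigma')$ is
independent of $P(\sigma_{J^*})$, so it lies outside this pair with probability
at least $1/9$. It follows that
\[
\Prob[f(\sigma)\notin P(\sigma_{J^*})]
\ge\frac19-O\Big(\frac{|J^*|\log n}{n}\Big).
\]
This proves the lower bound on $|J^*|$. The cases $|J^*|=0$ and $|J^*|=1$ show
that $\dist(f,\Two\cup\Dict)\ge1/10$ for large $n$.
\end{proof}

\section{Overview of prior works}\label{sec:prior}

\paragraph{Quantitative social choice.}
The closest earlier work is \cite{FKKN11}. The use of Harris's inequality on
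the fibers of $x^{ab}$, after monotone shifting, and the reduction to Arrow's
theorem are theirs, for $k=3$. Quantitative forms of Arrow's theorem are due to
Kalai \cite{Kal02}, Mossel \cite{Mos12} and Keller \cite{Kel12}.

For more alternatives, Xia and Conitzer \cite{XC08} obtained a bound of order
$1/n$ under five additional axioms, and Dobzinski and Procaccia \cite{DP08}
treated Pareto optimal rules with two voters. Isaksson, Kindler and Mossel
\cite{IKM12} showed that a neutral rule that is $\epsilon$-far from
dictatorships is manipulable at an $\Omega(\epsilon^2n^{-3}k^{-30})$ fraction
of profiles. Mossel and R\'acz \cite{MR15} removed neutrality, obtaining the
fraction $\Omega(\epsilon^{15}n^{-67}k^{-166})$ for rules that are
$\epsilon$-far from strategyproof. Applying reverse hypercontractivity to two
different pairs of alternatives, as we do in \eqref{eq:third}, is an idea from
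\cite{Mos12,MR15}.

\paragraph{Directed inequalities and influences.}
The sorting argument for Boolean functions goes back to \cite{GGLRS00}. We use
the real-valued theory of \cite{Fer23}, since martingale increments are not
Boolean. Directed inequalities of Talagrand type and of $L^2$ type were proved
in \cite{KMS18} and \cite{Fer24,FF25}, respectively. These bound the distance
to monotonicity, for which \cite{DNN22} rules out a KKL-type gain.
Theorem~\ref{thm:increments} bounds the quantity $\Delta$ instead. Its split
into low and high degrees follows \cite{KKL88,Fri98}, and martingale increments
were used to prove undirected influence inequalities by Falik and Samorodnitsky
\cite{FS07}.

\end{document}
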